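\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf k}
\newcommand{\be}{\mathbf 1}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\n}{\mathfrak n}
\newcommand{\C}{\mathcal C}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\FP}{\mathrm{FPdim}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}

\begin{document}

\title[Macdonald identities for symmetric fusion categories]{Macdonald identities for symmetric fusion categories in positive characteristic}
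\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\begin{abstract}
Let $\g=\bigoplus_i L_{2m_i+1}$ be a simple linearly reductive Lie algebra in the Verlinde category $\Ver_p^+$, $p\ge5$, and let $\C$ be the associated symmetric fusion category. These categories are the main unknown in the classification of semisimple symmetric tensor categories of moderate growth, and no theory of roots is available for them. We prove, for every $p$ and without any classification, that they obey the basic formulas which normally come from a root system. The invariant polynomials on $\g$ form a complete intersection, $\C$ has exactly
$$
\prod_i\frac{p-m_i}{m_i+1}
$$
simple objects, and its Grothendieck ring satisfies a Weyl integration formula. Our main result attaches to each character of this ring an infinite product of Rogers--Ramanujan type, and shows that these products span a representation of $SL_2(\Z)$ and satisfy Macdonald identities. We also obtain explicit inequalities on the numbers $m_i$ for every invariantless Lie algebra in $\Ver_p^+$ with non-degenerate Killing form, linearly reductive or not, and apply them to the classification problem for $p=17,19,23$.
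\end{abstract}

\section{Introduction}

\subsection{Simple linearly reductive Lie algebras}
In characteristic zero, semisimple symmetric tensor categories of moderate growth are understood in two steps. Deligne's theorem produces a supergroup, and root systems describe its representations. In characteristic $p$ the first step was carried out in \cite{CEO1}, where a fiber functor to the Verlinde category $\Ver_p$ is constructed. The second step is the subject of a conjecture of Ostrik \cite[Conjecture 4.1]{CEO2}, which is applied in \cite{CEO2} to the growth of tensor powers. The difficulty is that the relevant Lie algebras have no classical elements, so there is no Cartan subalgebra to start from. In this paper we show that much of the theory usually built on roots can be obtained without them.

Let $\kk$ be an algebraically closed field of characteristic $p\ge5$. Let $\Ver_p^+\subset\Ver_p$ be the subcategory with simple objects $\be=L_1,L_3,\dots,L_{p-2}$, and let $\s=L_3$ be the Lie algebra of its fundamental group. A Lie algebra $\g$ in $\Ver_p^+$ is {\it invariantless} if $\be$ is not a summand of it. In this case we write
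$$
\g=\bigoplus_{i=1}^rL_{2m_i+1},\qquad N:=\sum_{i=1}^r(2m_i+1),\qquad M:=rp-N,
$$
and call the integers $1\le m_i\le\frac{p-3}2$ the {\it exponents} of $\g$.

Suppose that $\g$ is simple and {\it linearly reductive}, i.e., its category of modules $\Rep(\g)$ is semisimple. Then $\g$ is invariantless \cite{EH}, and the canonical action of $\s$ on $\g$ comes from a unique homomorphism $\s\to\g$. The $\g$-modules on which $\s$ acts canonically form a symmetric fusion category $\C=\C(\g)$. The basic examples are the Lie algebras $\g_{Q,p}$ attached to Dynkin diagrams $Q$, for which $\C$ is the Verlinde category $\Ver_p^+(G_Q)$. Ostrik's conjecture predicts that there are no others \cite[Remark 4.2(6)]{CEO2}. Newton \cite{N} confirmed this for $r\le3$, with one exception: for $p=29$ there is an exotic example with exponents $1,7,13$. So the conjecture needs a correction, and it is important to know which of its consequences hold in general.

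\subsection{Simple objects and characters}
Put $\zeta=e^{2\pi i/p}$, and define polynomials with coefficients in the Grothendieck ring by
$$
S(t):=\sum_n[S^n\g]\,t^n,\qquad\Lambda(t):=\sum_n[\wedge^n\g]\,(-t)^n .
$$
By a {\it character} of $\C$ we mean a ring homomorphism $\chi:\Gr(\C)\to\mathbb C$. Its {\it formal codegree} is $f_\chi:=\sum_X|\chi(X)|^2$, where $X$ runs over the simple objects.

\begin{theorem}\label{th1}
Let $\g$ be a simple linearly reductive Lie algebra in $\Ver_p^+$ and $\C=\C(\g)$.

(i) The algebra $R=(S\g^*)^\g$ is the quotient of a polynomial algebra on generators of degrees $m_i+1$ by a regular sequence of degrees $p-m_i$, $1\le i\le r$.

(ii) The number of simple objects of $\C$ is $\prod_{i=1}^r\frac{p-m_i}{m_i+1}$.

(iii) For every character $\chi$ there are integers $0\le c_j(\chi)\le r$, $j\in\F_p$, with $c_0=0$, $c_j=c_{-j}$ and $\sum_jc_j=M$, such that
$$
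\chi(\Lambda(t))=\prod_{j\in\F_p}(1-\zeta^jt)^{r-c_j(\chi)},\qquad
f_\chi=\prod_{j\ne0}(1-\zeta^j)^{c_j(\chi)} .
$$

(iv) The Frobenius--Perron dimension is the only character with $c_1(\chi)=0$.
\end{theorem}

Thus a character behaves like a regular element of order $p$ in a compact group of rank $r$, with eigenvalue $\zeta^j$ of multiplicity $r-c_j$ in the adjoint representation. The formula for $f_\chi$ is the analog of the Weyl integration formula.

\subsection{Macdonald identities: the main theorem}
For $\tau$ in the upper half plane put $q^s=e^{2\pi is\tau/p}$. To a character $\chi$ we attach the number
\begin{equation}\label{energy}
e(\chi):=\frac14\sum_{j=0}^{p-1}c_j(\chi)\,j(p-j)-\frac{(p^2-1)M}{24}
\end{equation}
and the infinite product
$$
\ch_\chi(\tau):=q^{e(\chi)-M/24}\prod_{n\ge1}(1-q^{pn})^{-c_n(\chi)},
$$
where the index of $c_n$ is read modulo $p$. We will see that the Killing form of $\g$ is non-degenerate, and that its Casimir operator acts on each simple $X\in\C$ by a scalar $\kappa(X)\in\F_p$. The following is our main result.

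\begin{theorem}\label{th2}
Let $\g$ and $\C$ be as in Theorem \ref{th1}.

(i) The function $\sum_\chi|\ch_\chi(\tau)|^2$ is invariant under $SL_2(\Z)$, and so is the linear span of the functions $\ch_\chi$.

(ii) The numbers $e(\chi)$ are non-negative integers. There is exactly one character $\chi_0$ with $e(\chi_0)=0$, and exactly one character with $e(\chi)=1$.

(iii) The coefficient of $\be$ in $\prod_{n\ge1}\Lambda(q^n)$ is $\prod_{n\ge1}(1-q^{pn})^{r-c_n(\chi_0)}$, and
\begin{equation}\label{mac}
\prod_{n\ge1}\prod_{j\in\F_p}(1-\zeta^jq^n)^{-c_j(\chi_0)}
=\sum_\chi\sqrt{\frac{f_{\chi_0}}{f_\chi}}\;q^{e(\chi)}\prod_{n\ge1}(1-q^{pn})^{-c_n(\chi)} .
\end{equation}

(iv) For every character $\chi$,
$$
\sum_X\zeta^{-\kappa(X)}\chi_0(X)\chi(X)=e^{-\pi iM/4p}\,\zeta^{e(\chi)}\sqrt{f_{\chi_0}} .
$$
\end{theorem}

For $\C=\Ver_5^+$ the products $\ch_\chi$ are the two Rogers--Ramanujan functions. For $\C=\Ver_p^+(G_Q)$, part (iii) is a form of the Macdonald identity \cite{M} at a point of order $p$. Part (iv) is a finite analog of the Macdonald--Mehta integral.

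The idea of the proof is to expand $\prod_n\Lambda(q^n)$ in two bases of $\Gr(\C)\otimes\mathbb C$. In the basis of simple objects, the Casimir operator shows that each coefficient is an eigenfunction of $\tau\mapsto\tau+1$. In the basis of idempotents, the coefficients are products of theta functions at $p$-torsion points, and these control $\tau\mapsto\tau/(\tau+1)$. The two substitutions generate the modular group.

\subsection{Lie algebras with non-degenerate Killing form}
The inequality $e(\chi)\ge0$ does not require semisimplicity. For $b\in\Z$ let $\langle b\rangle\in[0,p-1]$ be its residue modulo $p$, and set
$$
\varphi_m(a):=\frac{(p^2-1)(2m+1)}{24}-\frac12\sum_{k=1}^m\langle ka\rangle\,(p-\langle ka\rangle).
$$

\begin{theorem}\label{th3}
Let $\g$ be an invariantless Lie algebra in $\Ver_p^+$ with non-degenerate Killing form. Then
\begin{equation}\label{ineq}
\sum_{i=1}^r\varphi_{m_i}(a)\ge0\qquad\text{for all }a\in\F_p^\times .
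\end{equation}
More precisely, $c_j(\chi)$ and $e(\chi)$ are defined for all characters $\chi$ of $\Gr(\Rep(\g))$, the left side of \eqref{ineq} is one of the numbers $e(\chi)$, and $\min_\chi e(\chi)=0$.
\end{theorem}

This applies, for instance, to the Lie algebras obtained from distinguished nilpotent elements in \cite[Section 4]{CEO2}, when their Killing form is non-degenerate. These need not be linearly reductive. The inequalities are restrictive. Combined with Theorem \ref{th1} and \cite{N}, they give the following.

\begin{proposition}\label{small}
Let $p\in\{17,19,23\}$, and let $\g$ be a simple linearly reductive Lie algebra in $\Ver_p^+$ with no summand $L_5$ or $L_7$. Then either $\C(\g)\simeq\Ver_p^+(G_Q)$ for some $Q$, or $p\ne17$ and $\g$ is isomorphic to $\g_{E_6,p}$ as an object.
\end{proposition}

We do not prove a corrected form of Ostrik's conjecture. Theorems \ref{th1} and \ref{th2} establish consequences of it, in a form that also covers exotic examples.

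\subsection{Earlier work}
The closest earlier work is that of Etingof and Hu \cite{EH}. They computed the Chevalley--Eilenberg cohomology of linearly reductive Lie algebras in $\Ver_p^+$, starting from Etingof's computation of Koszul homology \cite{E}. These are our main inputs. We combine them with two classical tools: transgression in the Weil algebra \cite{C}, and the Laplacian of Kostant and Garland--Lepowsky \cite{K,GL}.

For the categories $\Ver_p^+(G_Q)$, our formulas have known counterparts proved with root systems. The number in Theorem \ref{th1}(ii) counts free orbits of the Weyl group on the root lattice modulo $p$ (see \cite{H}), and presentations of fusion rings as complete intersections go back to Gepner \cite{G}. Products of the form $\ch_\chi$ occur as characters of $W$-algebras at boundary admissible levels \cite{FKW,KW}. For the exponents of a root system, inequalities of the form \eqref{ineq} are closely related to the holomorphy of theta blocks \cite{GSZ}. What is new here is that no root system is assumed to exist.

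\subsection{Organization of the paper}
In Section 2 we recall the results of \cite{E,EH} and prove Theorem \ref{th1}(iii). Section 3 treats invariant polynomials and completes the proof of Theorem \ref{th1}. In Section 4 we study the loop algebra of $\g$ and prove Theorem \ref{th3}. Theorem \ref{th2} is proved in Section 5. Section 6 contains examples and the proof of Proposition \ref{small}.

\section{Characters}

\subsection{Koszul homology and Lie algebra cohomology}
As in \cite{EH}, we write identities between morphisms using elements. All such identities below are multilinear, so they make sense in any symmetric tensor category. We will use the following results; see \cite[Proposition 5.1, Theorem 6.6]{E} and \cite[Lemmas 2.1, 2.2, Proposition 3.1, Theorem 1.1]{EH}.

\begin{proposition}\label{known}
Let $\g$ be an invariantless Lie algebra in $\Ver_p^+$.

(a) We have $S^n\g=0$ for $n>M$, $\wedge^n\g=0$ for $n>N$, $(\wedge^n\g)^*\cong\wedge^n\g^*$, and $\mathrm{gr}\,U(\g)=S\g$. In particular, $\Rep(\g)$ has finitely many simple objects.

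(b) The homology of the Koszul complex $S\g\otimes\wedge\g$ is an exterior algebra on $r$ copies of $\be$. The $i$-th copy is represented in $S^{p-2m_i-1}\g\otimes\wedge^{2m_i+1}\g$. The same holds for $\g^*$.

(c) Let $\g$ be linearly reductive. Then $P:=(\wedge\g^*)^\g$ maps isomorphically to $H_\CE(\g)$, and is an exterior algebra on generators of degrees $2m_i+1$. If $V$ is a simple module with non-zero action, then $H_\CE(\g,V)=0$.
\end{proposition}

The Koszul complex is a complex of $\g$-modules. Its homology is a sum of copies of $\be$, on which an invariantless Lie algebra can only act by zero. Taking Euler characteristics in (b) gives
\begin{equation}\label{kos}
S(t)\Lambda(t)=(1-t^p)^r
\end{equation}
in $\Gr(\Rep(\g))[t]$. The same identity holds in $\Gr(\C)[t]$ when $\g$ is simple and linearly reductive.

Let $\chi$ be a character of either ring. By (a) and \eqref{kos}, the polynomials $\chi(S(t))$ and $\chi(\Lambda(t))$ have degrees exactly $M$ and $N$, and
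\begin{equation}\label{cj}
\chi(S(t))=\prod_{j\in\F_p}(1-\zeta^jt)^{c_j},\qquad
\chi(\Lambda(t))=\prod_{j\in\F_p}(1-\zeta^jt)^{r-c_j}
\end{equation}
for unique integers $0\le c_j=c_j(\chi)\le r$ with sum $M$. We define $e(\chi)$ by \eqref{energy}.

Let $B_2(x)=x^2-x+\frac16$. Since $\sum_{j=0}^{p-1}B_2(j/p)=\frac1{6p}$, we have
\begin{equation}\label{eB}
e(\chi)=\frac M{24}-\frac{p^2}4\sum_{j=0}^{p-1}c_jB_2(j/p)
=\frac{p^2}4\sum_{j=0}^{p-1}(r-c_j)B_2(j/p)-\frac N{24}.
\end{equation}

\begin{example}\label{fp}
For $n\le2m+1<p$, the object $\wedge^nL_{2m+1}$ is the image of the $n$-th exterior power of the $(2m+1)$-dimensional simple $SL_2$-module. This exterior power is tilting. The Frobenius--Perron dimension of the image of a tilting module is the value of its character at $e^{\pi i/p}$. Hence
$$
\FP(\Lambda(t))=\prod_{i=1}^r\prod_{k=-m_i}^{m_i}(1-\zeta^kt),\qquad
c_j(\FP)=\#\{i:\ m_i<j<p-m_i\}
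$$
for $0\le j<p$. Let $\FP_a$ be the Galois conjugate of $\FP$ under $\zeta\mapsto\zeta^a$. Then \eqref{eB} gives $e(\FP_a)=\sum_i\varphi_{m_i}(a)$.
\end{example}

\subsection{The Killing form}
Until the end of Section 3, $\g$ is simple and linearly reductive. By Proposition \ref{known}(c), $H^1_\CE(\g,\g)=0$. So the canonical action of $\s$ is inner, which gives the embedding $\s\subset\g$ mentioned in the introduction. The group scheme $\exp(\g)$ is reconstructed from the forgetful functor $\C\to\Ver_p^+$ (see \cite[Theorem 4.2.1]{CEO3} and \cite[Section 4]{EH}). Thus
\begin{equation}\label{pw}
U(\g)\cong\bigoplus_XX\otimes X^*
\end{equation}
as algebras, hence as $\g$-modules under the adjoint action. In particular, the simple objects of $\C$ are simple $\g$-modules, and only $\be$ has zero action.

\begin{lemma}\label{killing}
The object $L_3$ occurs in $\g$ exactly once, and the Killing form of $\g$ is non-degenerate. The eigenvalue $\kappa(X)$ of its Casimir operator on a simple $X\in\C$ lies in $\F_p$.
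\end{lemma}

\begin{proof}
Since $\s\subset\g$, there is a non-zero $\omega\in P$ of degree $3$. For any such $\omega$, the map $x\mapsto\iota_x\omega$ is a module map from $\g$ to the $2$-cocycles. As $H^1_\CE(\g)=H^2_\CE(\g)=0$, the differential identifies $\g^*$ with the module of $2$-cocycles. So $\omega(x,y,z)=B(x,[y,z])$ for an invariant bilinear form $B\ne0$. By Schur's lemma, $B$ is non-degenerate and unique up to a scalar. It is symmetric, because $\g=[\g,\g]$ and
$$
B([y,z],x)=B(y,[z,x])=\omega(y,z,x)=B(x,[y,z]).
$$
Hence $P^3=\kk\omega$, and by Proposition \ref{known}(c) exactly one exponent equals $1$.

The form $B$ induces a non-degenerate pairing on $\wedge^3\g^*$. By semisimplicity, it remains non-degenerate on the invariants, so $(\omega,\omega)\ne0$. Up to a non-zero factor, $(\omega,\omega)$ is the contraction of the Killing form with $B^{-1}$. So the Killing form is non-zero, hence non-degenerate.

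The trace form of $X$ is a multiple $I(X)$ of the Killing form. Restrict both forms to $\s$. The restriction of the Killing form is non-zero, since $L_3$ has multiplicity one. Both restrictions are defined over $\F_p$, since $\s$ acts canonically. So $I(X)\in\F_p$. Finally, $\kappa(X)\dim X=I(X)\dim\g$, and $\dim X\in\F_p^\times$ because $X$ is simple and $\C$ is semisimple.
\end{proof}

\subsection{Proof of Theorem \ref{th1}(iii)}
The algebra $\Gr(\C)\otimes\mathbb C$ is commutative and semisimple, and its characters satisfy $\chi(X^*)=\overline{\chi(X)}$. Its primitive idempotents are
$$
\epsilon_\chi=f_\chi^{-1}\sum_X\overline{\chi(X)}\,X .
$$
So for $b=\sum_Xb_XX$ we have
\begin{equation}\label{planch}
b_X=\sum_\chi\frac{\chi(b)\overline{\chi(X)}}{f_\chi},\qquad
\sum_X|b_X|^2=\sum_\chi\frac{|\chi(b)|^2}{f_\chi}.
\end{equation}
By \eqref{pw} and the PBW theorem, $S(1)=\sum_XXX^*$. Hence $\chi(S(1))=f_\chi>0$. Together with \eqref{cj}, this gives $c_0=0$ and the formula for $f_\chi$. By Lemma \ref{killing}, the objects $\wedge^n\g$ are self-dual. So $\chi(\Lambda(t))$ has real coefficients, which means that $c_j=c_{-j}$. \qed

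\section{Invariant polynomials}

\subsection{The Weil algebra}
Let $W=S\g^*\otimes\wedge\g^*$, with the generators of $\wedge\g^*$ in degree $1$ and those of $S\g^*$ in degree $2$. Throughout this subsection and the next, degrees in $R$ are doubled accordingly. The Weil differential is $D=d_\CE+\delta$. Here $d_\CE$ is the Chevalley--Eilenberg differential with coefficients in $S\g^*$, and $\delta$ is the Koszul differential.

The automorphism of $W$ which fixes each odd generator $\theta$ and sends $\delta\theta$ to $D\theta$ intertwines $\delta$ with $D$. So by Proposition \ref{known}(b), $H(W,D)$ is an exterior algebra on invariant generators of degrees $2p-2m_i-1$. The subalgebra $\mathcal W:=W^\g$ is an ordinary finite dimensional dg algebra, with the same cohomology by semisimplicity. In particular,
\begin{equation}\label{acyc}
H^j(\mathcal W)=0\qquad\text{for }0<j\le p+1 .
\end{equation}
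The elements of $R\subset\mathcal W$ are cocycles.

Filter $\mathcal W$ by the degree in $S\g^*$. The associated graded differential is $d_\CE$. By Proposition \ref{known}(c), its cohomology is identified with the subalgebra $R\otimes P$.

\begin{lemma}\label{trans}
There are elements $x_i\in\mathcal W$ of degrees $2m_i+1$ such that $u_i:=Dx_i$ lies in $R$, and the components of the $x_i$ in $\wedge\g^*$ freely generate $P$.
\end{lemma}

\begin{proof}
Let $n\le p-2$ be odd, and suppose that the elements $x_i$ of degree less than $n$ have been constructed. Let $P'\subset P$ be the subalgebra generated by elements of degree less than $n$. Let $A=R\otimes\wedge(x_i:\deg x_i<n)$ be the Koszul complex of the corresponding $u_i$, filtered by the degree in $R$. The natural map $A\to\mathcal W$ has associated graded map the inclusion of $R\otimes P'$. So it is injective, and the spectral sequence of $\mathcal W/A$ has first page $R\otimes(P/P')$.

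This page vanishes in degrees less than $n$ and in degree $n+1$. In degree $n$ it equals $(P/P')^n$. Hence $H^j(\mathcal W/A)=0$ for $j<n$, and $H^n(\mathcal W/A)\cong(P/P')^n$. We can therefore choose elements $x_i$ of degree $n$ with $Dx_i\in A$, whose components in $\wedge\g^*$ give a basis of $(P/P')^n$. It remains to arrange that $Dx_i\in R$.

By \eqref{acyc} and the long exact sequence, $H^j(A)=0$ for $0<j\le n$. Consider the map $\kk[u_i:\deg x_i<n]\to R$. Vanishing of the zeroth Koszul homology in these degrees shows that it is surjective in degrees $\le n$. It is also injective in these degrees: a non-zero element $\sum a_iu_i$ of least degree in the kernel would give a non-zero class $\sum a_ix_i$ in the first Koszul homology.

Now decompose the cocycle $Dx_i\in A^{n+1}$ as $z_0+z_2+z_4+\cdots$ according to the exterior degree in $A$. Each $z_s$ is a cocycle. For $s\ge2$, both $z_s$ and the equation $Dz_s=0$ involve only elements of $R$ of degree less than $n$, where $R$ agrees with the polynomial algebra. The Koszul complex of a polynomial algebra on its generators is exact in positive exterior degrees. So $z_s\in DA$ for $s\ge2$. Subtracting a suitable element of $A$ from $x_i$, we get $Dx_i=z_0\in R$. This changes the component of $x_i$ in $\wedge\g^*$ only by an element of $P'$.
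\end{proof}

\subsection{Proof of Theorem \ref{th1}(i),(ii)}
By Lemma \ref{trans}, the map $R\otimes\wedge(x_1,\dots,x_r)\to\mathcal W$ is an isomorphism on the first pages of the spectral sequences, hence a quasi-isomorphism. So the Koszul homology algebra $H=\bigoplus_sH_s$ of the sequence $u_1,\dots,u_r$ in $R$ is an exterior algebra on $r$ generators of degrees $2p-2m_i-1$.

The degree of a homogeneous element of $H_s$ is congruent to $s$ modulo $2$. So the projection $H\to H_0$ kills all the generators, and $H_0=\kk$. Thus $R=\kk[u_1,\dots,u_r]/I$. Moreover $H_1\cong I/\mathfrak mI$ with degrees lowered by $1$, where $\mathfrak m=(u_1,\dots,u_r)$.

Since $H_0=\kk$, the space $H_1$ injects into the space of indecomposable elements of $H$, which has dimension $r$. On the other hand, $R$ is finite dimensional, so $I$ needs at least $r$ generators. Hence $I$ is generated by exactly $r$ elements, which form a regular sequence, and their degrees are $2(p-m_i)$. This proves (i).

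Returning to the usual grading, the Hilbert series of $R$ is
\begin{equation}\label{hilb}
h(t)=\prod_{i=1}^r\frac{1-t^{p-m_i}}{1-t^{m_i+1}} .
\end{equation}
Since $\g^*\cong\g$, this is the coefficient of $\be$ in $S(t)$. As $S(1)=\sum_XXX^*$, the number of simple objects is $h(1)$. This proves (ii). \qed

\medskip
Since \eqref{hilb} has no poles at roots of unity, we also get
\begin{equation}\label{div}
\#\{i:\ d\mid m_i+1\}\le\#\{i:\ d\mid p-m_i\}\qquad\text{for all }d\ge1 .
\end{equation}

\subsection{Proof of Theorem \ref{th1}(iv)}
By \eqref{planch} and part (iii),
$$
h(\zeta^{-1})=\sum_\chi\prod_{j=1}^{p-1}\left(\frac{1-\zeta^{j-1}}{1-\zeta^j}\right)^{c_j(\chi)} .
$$
The term of $\chi$ vanishes if $c_1(\chi)>0$. For $2\le j\le p-1$, the fraction is a positive multiple of $e^{-\pi i/p}$. So every term with $c_1(\chi)=0$ is a positive multiple of $e^{-\pi iM/p}$, and there is no cancellation. By Example \ref{fp}, the term of $\FP$ telescopes to
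$$
\prod_{i=1}^r\frac{1-\zeta^{m_i}}{1-\zeta^{-m_i-1}},
$$
which by \eqref{hilb} is already equal to $h(\zeta^{-1})$. Hence there are no other non-zero terms. \qed

\begin{remark}
It follows from \eqref{planch} that $\sum_n[S^n\g:X]\,\zeta^{-n}=h(\zeta^{-1})\,\FP(X)$ for every simple $X$. In particular, every simple object occurs in $S\g$, and its Frobenius--Perron dimension is determined by the degrees in which it occurs.
\end{remark}

\section{The loop algebra}

In this section $\g$ is any invariantless Lie algebra in $\Ver_p^+$ with non-degenerate Killing form. We write the inverse of this form as $\Omega=\sum e_a\otimes e^a$. The Casimir operator $C=\sum e_ae^a$ acts on $\g$ by $1$, and on each simple module $X$ by a scalar $\kappa(X)\in\kk$. Put
$$
E(q)=\sum_{n\ge0}E_nq^n:=\prod_{k\ge1}\Lambda(q^k).
$$

\subsection{The Laplacian}
The next lemma adapts the computation of \cite{GL}. We include the proof to make clear that it uses no roots.

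\begin{lemma}\label{lap}
If a simple module $X$ has non-zero coefficient in $E_n$, then $\kappa(X)=n$ in $\kk$.
\end{lemma}

\begin{proof}
Let $\n=t\g[t]$. Then $E_n$ is the Euler characteristic of the part of $t$-degree $n$ of the chain complex $(\wedge\n,\partial)$. We normalize the boundary by $\partial(x\wedge w)=x\cdot w-x\wedge\partial w$ for $x\in\n$. Let $d$ be the odd derivation of $\wedge\n$ given by
$$
d(xt^m)=\frac12\sum_{k+l=m,\ k,l\ge1}\ \sum e_at^k\wedge[e^a,x]t^l .
$$
We claim that in $t$-degree $n$,
\begin{equation}\label{box}
d\partial+\partial d=\tfrac12(n-C).
\end{equation}
This implies that $C$ acts by $n$ on homology, and the lemma follows.

Both sides of \eqref{box} are operators $\Box$ satisfying
$$
\Box(x\wedge w)=\Box x\wedge w+x\wedge\Box w+\beta_x(w),
$$
where $\beta_x$ is an odd derivation. For the right side,
$$
\beta_x(w)=-\sum[e_a,x]\wedge e^a\cdot w .
$$
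For the left side, writing $dx=\sum x'\wedge x''$, we find
$$
\beta_x(w)=d(x\cdot w)-x\cdot dw+\sum(x''\wedge x'\cdot w-x'\wedge x''\cdot w).
$$
On $xt^m$ both sides of \eqref{box} act by $\frac{m-1}2$. So it suffices to compare the two derivations on generators, that is, to prove
\begin{equation}\label{two}
d[xt^m,yt^l]-xt^m\cdot d(yt^l)+yt^l\cdot d(xt^m)=-\sum[e_a,x]t^m\wedge[e^a,y]t^l .
\end{equation}

Regard $\wedge^2\n$ as a quotient of $uv\,(\g\otimes\g)[u,v]$. Let $x_{(1)},x_{(2)}$ denote the action of $x$ on the two factors, so that $x_{(2)}\Omega=-x_{(1)}\Omega$. Then $2d(xt^m)=b_m\,x_{(1)}\Omega$, where $b_m=\sum_{k=1}^{m-1}u^kv^{m-k}$. Twice the left side of \eqref{two} equals
$$
(b_{m+l}-u^mb_l-v^lb_m)\,x_{(1)}y_{(1)}\Omega-(b_{m+l}-v^mb_l-u^lb_m)\,y_{(1)}x_{(1)}\Omega .
$$
The two polynomials in parentheses are $u^mv^l$ and $u^lv^m$. Moreover,
$$
x_{(1)}y_{(1)}\Omega=-\sum[e_a,x]\otimes[e^a,y],
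$$
and likewise with $x$ and $y$ interchanged. This proves \eqref{two}.
\end{proof}

Define an invertible linear operator $T$ on $K:=\Gr(\Rep(\g))\otimes\mathbb C$ as follows. For a simple module $X$, let $TX=\zeta^{\kappa(X)}X$ if $\kappa(X)\in\F_p$, and $TX=X$ otherwise. Then Lemma \ref{lap} gives
\begin{equation}\label{T}
E(\zeta q)=TE(q).
\end{equation}

\subsection{Proof of Theorem \ref{th3}}
We compare the growth of $E(q)$ as $q\to1$ and as $q\to\zeta$. The algebra $K$ is finite dimensional and commutative, but we do not assume that it is semisimple. Fix a norm on it.

Write $\log\Lambda(t)=-\sum_{k\ge1}\psi_kt^k/k$ with $\psi_k\in K$. By \eqref{kos},
$$
\sum_k\psi_kt^k=-\frac{t\Lambda'(t)S(t)}{(1-t^p)^r},
$$
so $\|\psi_k\|$ grows at most polynomially in $k$. Hence for $|q|<1$ we have $E(q)=\exp(-L(q))$, where
$$
L(q)=\sum_{k\ge1}\frac{\psi_k}k\,\frac{q^k}{1-q^k}
$$
is bounded by a polynomial in $(1-|q|)^{-1}$. In the local factor of $K$ corresponding to a character $\chi$, the element $L(q)$ is $\chi(L(q))$ plus a nilpotent element of bounded order. Therefore
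\begin{equation}\label{norm}
\log\|E(q)\|=\max_\chi\log|\chi(E(q))|+O\big(\log(1-|q|)^{-1}\big)\qquad\text{as }|q|\to1 .
\end{equation}

For $0\le x<1$ we have
$$
\int_0^\infty\log|1-e^{2\pi ix}e^{-y}|\,dy=-\sum_{k\ge1}\frac{\cos2\pi kx}{k^2}=-\pi^2B_2(x).
$$
Approximating this integral by Riemann sums, we get for $0\le j<p$
$$
\lim_{\varepsilon\to0^+}\varepsilon\log\prod_{n\ge1}|1-\zeta^je^{-n\varepsilon}|=-\pi^2B_2(j/p).
$$
Splitting the product according to the residue of $n$ modulo $p$, we get in the same way
$$
\lim_{\varepsilon\to0^+}\varepsilon\log\prod_{n\ge1}|1-\zeta^{j+n}e^{-n\varepsilon}|=-\frac{\pi^2}p\sum_{l=0}^{p-1}B_2(l/p)=-\frac{\pi^2}{6p^2},
$$
which does not depend on $j$. By \eqref{cj} and \eqref{norm}, it follows that
\begin{align*}
\lim_{\varepsilon\to0^+}\varepsilon\log\|E(e^{-\varepsilon})\|&=-\pi^2\min_\chi\sum_{j=0}^{p-1}(r-c_j(\chi))B_2(j/p),\\
\lim_{\varepsilon\to0^+}\varepsilon\log\|E(\zeta e^{-\varepsilon})\|&=-\frac{\pi^2N}{6p^2}.
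\end{align*}
By \eqref{T} these two limits are equal. By \eqref{eB}, this says that $\min_\chi e(\chi)=0$. Applying it to the characters $\FP_a$ of Example \ref{fp}, we obtain \eqref{ineq}. \qed

\begin{remark}
The hypothesis on the Killing form is needed. For $p=7$ we have $\varphi_2(2)=-1$, so the abelian Lie algebra $L_5$ violates \eqref{ineq}.
\end{remark}

\section{Modular invariance}

In this section $\g$ is simple and linearly reductive, and $\C=\C(\g)$. By Lemma \ref{killing}, the results of Section 4 apply. The complex $\wedge\n$ lies in $\C$ in each degree, so \eqref{T} holds in $\Gr(\C)\otimes\mathbb C$.

\subsection{The denominator}
With $q=e^{2\pi i\tau/p}$, define
$$
\Phi(\tau)=\sum_X\Phi_X(\tau)\,X:=q^{-M/24}\,E(q)\prod_{n\ge1}(1-q^{pn})^{-r}.
$$
Then $q^{M/24}\Phi_X\in\Z[[q]]$. By \eqref{T} and \eqref{cj},
\begin{gather}
\Phi(\tau+1)=\gamma\,T\Phi(\tau),\qquad\gamma:=e^{-2\pi iM/24p},\label{PhiT}\\
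\chi(\Phi(\tau))=q^{-M/24}\prod_{n\ge1}\prod_{j=1}^{p-1}(1-\zeta^jq^n)^{-c_j(\chi)} .\label{chiPhi}
\end{gather}

We will need the absolute values of the Siegel functions. For a non-zero $(a,b)\in(\mathbb Q/\Z)^2$ with representative $0\le a<1$, and for $z=e^{2\pi i\sigma}$ with $\mathrm{Im}\,\sigma>0$, put
$$
G_{(a,b)}(\sigma):=|z|^{B_2(a)/2}\prod_{n\ge0}\big|1-z^{n+a}e^{2\pi ib}\big|\,\big|1-z^{n+1-a}e^{-2\pi ib}\big| .
$$
It is classical that
\begin{equation}\label{siegel}
G_{(a,b)}(g\sigma)=G_{(a,b)g}(\sigma)\qquad\text{for }g\in SL_2(\Z);
\end{equation}
see \cite[Chapter 2, \S1]{KL}.

\begin{proposition}\label{key}
For every character $\chi$,
\begin{equation}\label{Strans}
\chi(\Phi(-1/\tau))=\sqrt{f_\chi}\;\ch_\chi(\tau).
\end{equation}
Moreover,
\begin{equation}\label{Z}
\sum_X|\Phi_X(\tau)|^2=\sum_\chi|\ch_\chi(\tau)|^2,
\end{equation}
and this function is invariant under $SL_2(\Z)$.
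\end{proposition}

\begin{proof}
By Theorem \ref{th1}(iii) and \eqref{chiPhi},
\begin{equation}\label{G0}
\frac{|\chi(\Phi(\tau))|^2}{f_\chi}=\prod_{j=1}^{p-1}G_{(0,j/p)}(\tau/p)^{-c_j(\chi)} .
\end{equation}
Note that the formula for $f_\chi$ supplies exactly the constant factors $|1-\zeta^j|$ of the functions $G_{(0,j/p)}$.

Replace $\tau$ by $-1/\tau$. By \eqref{siegel}, $G_{(0,j/p)}(-1/p\tau)=G_{(j/p,0)}(p\tau)$, and this equals
$$
|q|^{p^2B_2(j/p)/2}\prod_{n\ge1,\ n\equiv j}|1-q^{pn}|\prod_{n\ge1,\ n\equiv-j}|1-q^{pn}| .
$$
Using \eqref{eB}, $c_0=0$ and $c_j=c_{-j}$, we find that the two sides of \eqref{Strans} have the same absolute value. Both are holomorphic, and both are positive on the imaginary axis. So they are equal.

Let $Z(\tau)=\sum_X|\Phi_X(\tau)|^2$. By \eqref{PhiT}, $Z(\tau+1)=Z(\tau)$. By \eqref{planch}, $Z(\tau)$ is also the sum of the functions \eqref{G0} over all $\chi$. The substitution $\tau\mapsto\tau/(\tau+1)$ acts on $\sigma=\tau/p$ by the matrix $\left(\begin{smallmatrix}1&0\\p&1\end{smallmatrix}\right)$, which fixes $(0,j/p)\in(\mathbb Q/\Z)^2$. So by \eqref{siegel} it preserves each function \eqref{G0}, and hence it preserves $Z$.

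The matrices $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ generate $SL_2(\Z)$, so $Z$ is modular invariant. Finally,
$$
Z(\tau)=Z(-1/\tau)=\sum_\chi|\ch_\chi(\tau)|^2
$$
by \eqref{planch} and \eqref{Strans}.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}
We use polarization. If two finite families of holomorphic functions satisfy $\sum|F_i(\tau)|^2=\sum|F'_j(\tau)|^2$, then
$$
\sum F_i(\tau)\overline{F_i(\tau')}=\sum F'_j(\tau)\overline{F'_j(\tau')}
$$
for all $\tau,\tau'$. In particular, the two families have the same span.

(i) The first statement is part of Proposition \ref{key}. The second follows by applying polarization to the families $\ch_\chi(\tau)$ and $\ch_\chi(g\tau)$, for $g\in SL_2(\Z)$.

(ii) Polarizing \eqref{Z} and multiplying by the common leading factor, we get an identity of series with real exponents in two independent variables $q,q'$:
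\begin{equation}\label{pol}
\sum_X\widehat\Phi_X(q)\,\widehat\Phi_X(q')=\sum_\chi\widehat{\ch}_\chi(q)\,\widehat{\ch}_\chi(q').
\end{equation}
Here $\widehat\Phi_X=q^{M/24}\Phi_X$ and $\widehat{\ch}_\chi=q^{M/24}\ch_\chi$. All coefficients on the right are non-negative, so the monomial $(qq')^{e(\chi)}$ occurs there for each $\chi$. The left side is a power series. Hence $e(\chi)\in\Z_{\ge0}$.

For $0\le k<p$, the coefficient of $q^k$ in $\sum_X\widehat\Phi_XX$ is $E_k$. Also $\widehat{\ch}_\chi=q^{e(\chi)}(1+O(q^p))$. So the coefficient of $q'^k$ in \eqref{pol} gives
\begin{equation}\label{low}
\sum_X[E_k:X]\,\Phi_X=\sum_{\chi:\ e(\chi)=k}\ch_\chi .
\end{equation}
Comparing the leading terms, we see that the number of characters with $e(\chi)=k$ is $\sum_X[E_k:X]^2$. Since $E_0=\be$, $E_1=-\g$ and $\g$ is simple, this number is $1$ for $k=0$ and for $k=1$.

(iii) For $k=0$, \eqref{low} reads $\Phi_\be=\ch_{\chi_0}$. This is the first statement. By \eqref{planch} and \eqref{Strans}, we then have
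$$
\frac{\chi_0(\Phi(\tau))}{\sqrt{f_{\chi_0}}}=\ch_{\chi_0}(-1/\tau)=\Phi_\be(-1/\tau)=\sum_\chi\frac{\ch_\chi(\tau)}{\sqrt{f_\chi}} .
$$
By \eqref{chiPhi}, this is \eqref{mac}.

(iv) By (ii), $\ch_\chi(\tau+1)=\gamma\zeta^{e(\chi)}\ch_\chi(\tau)$. Using \eqref{Strans} twice, we get
$$
\chi\big(\Phi(-\tfrac1\tau-1)\big)=\sqrt{f_\chi}\,\ch_\chi\big(1-\tfrac1{\tau+1}\big)=\gamma\zeta^{e(\chi)}\chi(\Phi(\tau+1)).
$$
On the other hand, \eqref{PhiT} and \eqref{Strans} give
$$
\Phi(-\tfrac1\tau-1)=\gamma^{-1}T^{-1}\sum_{\chi'}\sqrt{f_{\chi'}}\,\ch_{\chi'}(\tau)\,\epsilon_{\chi'} .
$$
Comparing the coefficients of $q^{-M/24}$, we obtain
$$
\gamma^{-1}\sqrt{f_{\chi_0}}\;\chi(T^{-1}\epsilon_{\chi_0})=\gamma^2\zeta^{e(\chi)} .
$$
The character $\chi_0$ is real, since its complex conjugate has the same numbers $c_j$ and $\chi_0$ is unique. Substituting the formula for $\epsilon_{\chi_0}$ gives (iv). \qed

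\begin{remark}
By \eqref{Z}, the families $(\Phi_X)$ and $(\ch_\chi)$ are related by an orthogonal matrix. We expect that it can be chosen to be a signed permutation, so that each $\pm\Phi_X$ is itself one of the products. By \eqref{low}, this holds for $X=\be$ and $X=\g$. We have not proved it in general.
\end{remark}

\section{Examples and small characteristics}

\subsection{Examples}

\begin{example}
Let $\g=\s$, so that $\C=\Ver_p^+$ and $M=p-3$. The characters are the $\FP_a$ with $1\le a\le\frac{p-1}2$, and $\ch_{\FP_a}$ is a power of $q$ times
$$
\prod_{n\not\equiv0,\pm a\ (\mathrm{mod}\ p)}(1-q^{pn})^{-1}.
$$
These are the Andrews--Gordon products.

For $p=5$, let $\mathsf G$ and $\mathsf H$ be the Rogers--Ramanujan products, over $n\equiv\pm1$ and $n\equiv\pm2$ modulo $5$ respectively. Then $\chi_0=\FP_2$, and \eqref{mac} is Ramanujan's identity
$$
\prod_{n\ge1}\frac1{1-\alpha q^n+q^{2n}}=\mathsf G(q^5)+\alpha q\,\mathsf H(q^5),\qquad\alpha=\frac{\sqrt5-1}2 .
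$$
\end{example}

\begin{example}
Let $p=29$, and let $\g=L_3\oplus L_{15}\oplus L_{27}$ be the exotic Lie algebra of \cite{N}. By Theorem \ref{th1}, its invariant polynomials have generators of degrees $2,8,14$ and relations of degrees $28,22,16$. So $\C(\g)$ has
$$
\frac{28\cdot22\cdot16}{2\cdot8\cdot14}=44
$$
simple objects. Theorem \ref{th2} gives a modular family of $44$ products with $M=42$. This Lie algebra comes from the subregular nilpotent element of $E_8$. It would be interesting to compare the family with the characters of the subregular $W$-algebras studied in \cite{AvE}.
\end{example}

\subsection{Proof of Proposition \ref{small}}
Let $n_m$ be the multiplicity of the exponent $m$. By Lemma \ref{killing} and the assumption, $n_1=1$ and $n_2=n_3=0$. By \cite[Theorem 1 and the paragraph following it]{N}, if $r\le3$ and $p\ne29$ then $\C(\g)\simeq\Ver_p^+(G_Q)$ for some $Q$. The exponents of $\g_{E_6,p}$ are $1,4,5,8$ for $p=19$, and $1,4,5,7,8$ for $p=23$ \cite[Section 4]{CEO2}. So it suffices to show that either $r\le3$ or $\g$ has these exponents.

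Let $p=17$. Condition \eqref{div} for $d=7,5$ gives $n_6=0$ and $n_4\le n_7$. Inequality \eqref{ineq} for $a=2$ reads
$$
21-2n_4-13n_5-16n_7\ge0 .
$$
So $n_5+n_7\le1$, and $r\le3$.

Let $p=19$. Condition \eqref{div} for $d=8,6,9$ gives $n_7=0$, $n_5\le1$ and $n_8\le1$. Inequality \eqref{ineq} for $a=8$ reads
$$
1-7n_4+6n_5-9n_6\ge0 .
$$
So $n_6=0$ and $n_4\le1$, and the exponents form a subset of $\{1,4,5,8\}$.

Let $p=23$. Condition \eqref{div} for $d=10,7,5,9$ gives $n_9=n_6=0$ and $n_4\le n_8\le n_5$. Write $n_4=z$, $n_8=y+z$ and $n_5=x+y+z$, with $x,y,z\ge0$. The inequalities \eqref{ineq} for $a=2,3,4,10$ become
\begin{align*}
45+7x-39y-11z-34n_7-33n_{10}&\ge0,\tag{A}\\
36-28x-y-13z-6n_7+21n_{10}&\ge0,\tag{B}\\
28-8x-3y-25z+24n_7-23n_{10}&\ge0,\tag{C}\\
1+2x-4y-8z+16n_7+n_{10}&\ge0.\tag{D}
\end{align*}
Adding four times (A) to (B), we get
$$
157y+57z+142n_7+111n_{10}\le216 ,
$$
so $y+n_7+n_{10}\le1$.

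If $y=1$, then (D) gives $x\ge2$, which contradicts (B). If $n_{10}=1$, then (C) gives $x=z=0$, so $r=2$.

It remains to consider $y=n_{10}=0$. Then $n_7\le1$, and $x\le1$ by (B). If $z=0$, then $r\le3$. If $z>0$, then (D) gives $n_7=1$, (B) gives $x=0$, and (A) gives $z=1$. So the exponents are $1,4,5,7,8$. \qed

\end{document}
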